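\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\id{\mathrm{id}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Sq{\mathrm{Sq}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Skew-symmetric curvature operators with constant eigenvalues:\\ sharp bounds on the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebraic curvature tensor is IP if its skew-symmetric curvature operator has constant eigenvalues. By the work of Gilkey, Leahy, Sadofsky and Nikolayevsky, a nonzero IP tensor in a Euclidean space of dimension $n\ge5$ has rank $2$. We study signature $(p,q)$, $p+q\ge5$. We show that an IP tensor has at most two nonzero eigenvalues, counted with multiplicity, except possibly in signatures $(3,4)$, $(4,3)$ and $(4,4)$. All non-nilpotent IP tensors have rank $2$ if and only if $\min(p,q)\le2$. For $q\ge5$, $q\ne7,8$, all nonzero spacelike Jordan IP tensors have rank $2$ if and only if $p<2q$. We also classify the corresponding manifolds with non-nilpotent curvature.
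\end{abstract}

\section{Introduction}

Let $V$ be a real vector space of dimension $n=p+q$ with an inner product of signature $(p,q)$, where $q$ counts the positive (spacelike) directions. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by $(X\wedge Y)Z=\ip YZX-\ip XZY$. Put $\ip Q{Q'}=-\frac12\Tr QQ'$ and
\[
\Delta=\Delta(X,Y)=\ip{X\wedge Y}{X\wedge Y}=\ip XX\ip YY-\ip XY^2.
\]
An \emph{algebraic curvature tensor} is a self-adjoint operator $R$ on $\Lambda^2V$ such that $R(X,Y)=R(X\wedge Y)$ satisfies the first Bianchi identity. For a nondegenerate two-plane $\pi$ with an oriented basis $X,Y$, set $R(\pi)=|\Delta|^{-1/2}R(X,Y)$.

\begin{definition*}
The tensor $R$ is \emph{IP} if the eigenvalues of $R(\pi)$ depend only on the signature of $\pi$, and \emph{nilpotent} if they are always zero. It is \emph{spacelike} (\emph{timelike}) \emph{Jordan IP} if $R(\pi)$ has the same Jordan normal form for all spacelike (timelike) $\pi$. A manifold is IP, or Jordan IP, if its curvature tensor is so at each point.
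\end{definition*}

Since the characteristic polynomial is polynomial in $X,Y$, the IP condition means that
\begin{equation}\label{eq:char}
\det(t-R(X,Y))=t^{n_0}\prod\nolimits_j(t^2+c_j\Delta)^{m_j}
\end{equation}
for some distinct nonzero $c_j\in\CC$. If \eqref{eq:char} holds on an open set, it holds for all $X,Y\in V\otimes\CC$. In particular, Jordan IP tensors are IP.

\begin{example}[\cite{GLS,GZ1}]
For a self-adjoint operator $\phi$, let $R_\phi(X,Y)=\phi X\wedge\phi Y$. If $\phi^2=\pm\id$ and $C\ne0$, then $CR_\phi$ is a non-nilpotent IP tensor of rank $2$. The case $\phi^2=-\id$ requires $p=q$.
\end{example}

\begin{example}[\cite{IP,GLS,GZ2}]
If $ds_K^2$ has constant curvature $K$ and $\varepsilon=\pm1$, then the metric
\begin{equation}\label{eq:warped}
ds^2=\varepsilon\,dt^2+(\varepsilon Kt^2+at+b)\,ds_K^2
\end{equation}
is IP for all constants $a,b$. Its curvature tensor is $C(t)R_\phi$, with $\phi$ a reflection.
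\end{example}

\begin{example}\label{ex:GNV}
For every $q\ge2$, Gilkey, Nik\v cevi\'c and Videv \cite[Theorem~1.7]{GNV} constructed a nilpotent spacelike Jordan IP tensor of rank $4$ in signature $(2q,q)$. Adding a flat timelike summand gives such a tensor for every $p\ge2q$.
\end{example}

Ivanov and Petrova \cite{IP} classified the IP tensors in $\R^4$, some of which have rank $4$. In a Euclidean space of dimension $n\ge5$, every nonzero IP tensor has rank $2$. This was proved by Gilkey, Leahy and Sadofsky \cite{GLS} for $n\ne7,8$, by Gilkey \cite{G2} for $n=8$, and by Nikolayevsky \cite{N} for $n=7$.

In indefinite signature the eigenvalues do not determine the rank, and the earlier results assume that $\rk R(\pi)$ is constant on spacelike planes. Under this assumption alone, Zhang \cite{Zh} showed that the rank is at most $2$ if $p=1$, $q\ge9$, or if $p=2$, $q\ge10$ and neither $q$ nor $q+2$ is a power of $2$. Stavrov \cite{St} proved the same for $q\ge11$, $p\le(q-6)/4$, when none of $q,\dots,q+p$ is a power of $2$. To our knowledge, no better general bound on $p$ was known, even for Jordan IP tensors.

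Our first two theorems extend the Euclidean result with no assumption on the rank or the Jordan form.

\begin{theorem}\label{t:eig}
Let $n\ge5$ and $(p,q)\ne(3,4),(4,3),(4,4)$. Then every IP tensor satisfies
\begin{equation}\label{eq:one}
\det(t-R(X,Y))=t^{n-2}(t^2+c\Delta)\qquad\text{for some } c\in\R.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:rank}
Let $n\ge5$.
\begin{enumerate}
\item If $\min(p,q)\le2$, then every non-nilpotent IP tensor has rank $2$ and equals $CR_\phi$, with $\phi^2=\id$.
\item If $\min(p,q)\ge3$, then there is a non-nilpotent IP tensor with $\rk R(\pi)=4$ for generic $\pi$.
\end{enumerate}
\end{theorem}

For Jordan IP tensors and $q\ne7,8$, we replace Stavrov's bound by one which is optimal in view of Example~\ref{ex:GNV}.

\begin{theorem}\label{t:jordan}
Let $q\ge5$ and let $R\ne0$ be spacelike Jordan IP. Then $R(\pi)$ has rank $2$ for all spacelike $\pi$ in each of the following cases:
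\begin{enumerate}
\item $q\ne7,8$ and $p<2q$;
\item $q\in\{7,8\}$, $p\le q$, and $R$ is not nilpotent.
\end{enumerate}
\end{theorem}

By \cite[Theorem~1.3]{GZ1}, such an $R$ equals $CR_\phi$, where either $\phi^2=\pm\id$, or $\phi^2=0$ and $\Ker\phi$ contains no spacelike vector. For manifolds we obtain:

\begin{corollary*}
Let $M$ be a pseudo-Riemannian manifold of dimension $n\ge5$ whose curvature tensor is nowhere nilpotent. Suppose that $M$ is IP with $\min(p,q)\le2$, or spacelike Jordan IP with $(p,q)$ as in Theorem~\ref{t:jordan}. Then, locally, $M$ has constant curvature or is isometric to \eqref{eq:warped}.
\end{corollary*}

Changing the sign of the metric if necessary, we can apply the Corollary in \emph{every} signature with $\max(p,q)\ge5$, provided $M$ is both spacelike and timelike Jordan IP.

We do not know whether Theorem~\ref{t:eig} holds in the excluded signatures, whether Theorem~\ref{t:jordan}(1) holds for $q=7,8$, or whether a non-nilpotent spacelike Jordan IP tensor can have rank greater than $2$ when $p\ge2q$. The definite cases $n=7,8$ of Theorem~\ref{t:eig} are quoted from \cite{N,G2}, not reproved.

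The Theorems are proved in Section~\ref{s:proof}, and the Corollary in Section~\ref{s:manifolds}.

\section{Proofs of the Theorems}\label{s:proof}

In Section~\ref{ss:bundles} we study bundles over the Grassmannian of two-planes. The use of Stiefel--Whitney classes and Adams' theorem here goes back to \cite{GLS,G2}; see also \cite{St}, where symmetric bundles and Steenrod squares are used. To prove Theorem~\ref{t:eig} (Section~\ref{ss:eig}), we complexify $R$ and restrict it to a positive definite real form of $V\otimes\CC$. This lets us work over $\Gr(2,n)$ rather than $\Gr(2,q)$.

The remaining task is to control the nilpotent part of $R(\pi)$. We do this with two duality properties, Lemmas~\ref{l:dual} and~\ref{l:kernel}, which are analogues of the Raki\'c duality principle for Osserman tensors \cite{R,NR}. The first is combined with unique factorization, a tool used for this problem in \cite{N}, to give Theorem~\ref{t:rank} (Section~\ref{ss:dual}). The second restricts the characteristic classes of $\Ker R(\pi)$ and gives Theorem~\ref{t:jordan} (Section~\ref{ss:jordan}).

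\subsection{Subbundles of a trivial bundle}\label{ss:bundles}

A real bundle $F$ with a nondegenerate inner product splits as $F^+\oplus F^-$, with $F^+$ positive and $F^-$ negative definite. The summands are unique up to isomorphism, and any positive definite subbundle projects injectively to $F^+$.

Let $\Gr(2,d)$, $d\ge5$, be the Grassmannian of unoriented two-planes in $\R^d$. Let $T$ be its tautological bundle, $L=\Lambda^2T$, and $w_i=w_i(T)$. We write $\R^k$ for the trivial bundle of rank $k$. Define $h_k\in\Lambda=\Z_2[w_1,w_2]$, of degree $k$, by $\sum h_k=(1+w_1+w_2)^{-1}$.

\begin{fact}[\cite{B}]\label{f:borel}
$H^*(\Gr(2,d);\Z_2)=\Lambda/(h_{d-1},h_d)$. The Schubert classes $s_{ab}=w_2^bh_{a-b}$, $d-2\ge a\ge b\ge0$, form a basis, and $s_{ab}=0$ for $a>d-2$. For $a\ge b$, Pieri's formula reads $h_ah_b=\sum_{i=0}^bs_{a+b-i,i}$.
\end{fact}

The planes containing a fixed line form a subspace $P=\R P^{d-2}$, over which $L$ is the Hopf bundle.

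\begin{fact}[\cite{Ad,At}]\label{f:adams}
The group $\widetilde{KO}(P)$ is cyclic, generated by $\xi=L-1$. Its order is $\nu=2^\varphi$, where $\varphi$ is the number of $i\in\{1,\dots,d-2\}$ congruent to $0,1,2,4$ modulo $8$. In particular, $\nu>2d$ for $d\ge11$. If a bundle of rank $r$ has class $r+a\xi$, then $2^{i-1}\binom ai\xi=0$ for all $i>r$.
\end{fact}

For a bundle $F$ of rank $r$, represent each $w_i(F)$ by a homogeneous element of $\Lambda$; the choice is unique for $i\le d-2$. Substitute $w_1=1$, $w_2=u$, and put
\[
\chi_F(t)=\sum\nolimits_i w_i(F)\,t^{r-i}\in\Z_2[u,t],\qquad \sigma=t^2+t.
\]
Then $\chi_T=\sigma+u$, and we may take $\chi_{F\oplus F'}=\chi_F\chi_{F'}$ and $\chi_{F\otimes L}(t)=\chi_F(t+1)$. The same substitution gives polynomials $h_k(u)$, with $h_0=h_1=1$ and $h_k=h_{k-1}+uh_{k-2}$:
\begin{gather*}
h_3=h_7=1,\quad h_4=1+u+u^2,\quad h_5=1+u^2,\quad h_6=1+u+u^3,\\
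h_8=1+u+u^2+u^4,\quad h_9=1+u^2+u^4,\quad \deg h_{10}=5.
\end{gather*}
By induction, $t^d=h_{d-1}(\sigma)t+\sigma h_{d-2}(\sigma)$. Hence $h_{d-1}(\sigma)=t^d+(t+1)^d$, so $h_{d-1}(u)=1$ exactly when $d$ is a power of $2$.

If $F\subset\R^d$, then Fact~\ref{f:borel} shows that $\chi_F$ divides a polynomial
\begin{equation}\label{eq:g}
g=\chi_F\chi_{F^\perp}=t^d+At+B,\qquad A\in\Span(h_{d-1}(u)),\quad B\in\Span(h_{d-1}(u),h_d(u)),
\end{equation}
with the spans taken over $\Z_2$. We can write
\begin{equation}\label{eq:U}
g=Ut+U',\qquad U=h_{d-1}(\sigma)+A,\qquad U'=\sigma h_{d-2}(\sigma)+B.
\end{equation}
As $1,t$ is a basis of $\Z_2[u,t]$ over $\Z_2[u,\sigma]$, any divisor of $g$ lying in $\Z_2[u,\sigma]$ divides both $U$ and $U'$.

Call $F$ \emph{symmetric} if $F\cong F\otimes L$. Comparing $w_1$, we see that its rank is then even.

\begin{lemma}\label{l:sym}
Let $F_j$ be symmetric bundles over $\Gr(2,d)$, of ranks $2m_j>0$, with $\bigoplus F_j\subset\R^d$. If $m=\sum m_j\ge2$, then, up to order, either $d=7$ and $(m_j)$ is one of $(2),(3),(1,2)$, or $d=8$ and $(m_j)$ is one of $(3),(4),(1,3)$.
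\end{lemma}

\begin{proof}
Put $F=\bigoplus F_j$, and first let $d\ge11$. Over $P$ we have $F=2m+a\xi$ and $F\otimes L=2m+(2m-a)\xi$, so $a\equiv m\pmod{\nu/2}$. Hence $w(F)=(1+w_1)^m$ in $H^*(P;\Z_2)=\Z_2[w_1]/(w_1^{d-1})$. The polynomial $(1+w_1)^mw(F^\perp)$ has degree between $m$ and $d-m\le d-2$, so it cannot represent $1$, a contradiction.

Now let $d\le10$. If some $F_j$ has rank $d$, then $(1+w_1)^d=1$, which gives $d=8$, $m_j=4$. So suppose that all $2m_j<d$. We claim that $\chi_{F_j}(t+1)=\chi_{F_j}(t)$. In homogeneous form, the difference of the two sides is divisible by $w_1$ and vanishes in cohomology. If nonzero, it must be $h_{d-1}$, with $d-1=2m_j$. But $h_{2m_j}\equiv w_2^{m_j}$ modulo $w_1$, and the claim follows.

Thus $\chi_{F_j}\in\Z_2[u,\sigma]$ is monic of degree $m_j$ in $\sigma$, and $\chi_F$ divides $U$ and $U'$. We consider each $d$ in turn.

For $d=5,9$, the polynomial $U'$ has degree $1$ in $\sigma$, contradicting $m\ge2$.

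For $d=6$, the polynomial $U'+(\sigma+1)U=A\sigma+A+B+1$ must vanish. So $B=1$, which contradicts \eqref{eq:g}.

For $d=10$, the polynomial $U'+\sigma U=\sigma^2+A\sigma+B$ must equal $\chi_F$. By homogeneity its degree in $u$ is at most $2$, so $A=B=0$. But then $\sigma\nmid U$.

For $d=7$, the polynomial $U$ is either $\sigma^3+\sigma+1$ or $(\sigma+u)(\sigma^2+\sigma u+u^2+1)$. For $d=8$, we have $B=e(u^4+u^2+u)+e'$ with $e,e'\in\Z_2$, so $U'=\tau(\tau^3+\tau+1)$, where $\tau=\sigma+eu+e'$. All these factors are irreducible in $\Z_2[u,\sigma]$, which gives the stated lists.
\end{proof}

\begin{lemma}\label{l:small}
Let $g$ be as in \eqref{eq:g}.
\begin{enumerate}
\item If $\sigma\mid g$, then $d$ is a power of $2$, and $g=t^d+t$ has no multiple roots.
\item If $\sigma+u\mid g$, then $g=t^d+h_{d-1}(u)t+uh_{d-2}(u)$. This polynomial is divisible neither by $t$ nor by $(\sigma+u)^2$. It is divisible by $t+1$ only if $d+1$ is a power of $2$.
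\item A symmetric bundle $F$ of rank $2$ has $\chi_F=\sigma$ or $\chi_F=\sigma+u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1 and 2, we find $A$ and $B$ by substituting $\sigma=0$ or $\sigma=u$ in \eqref{eq:U}. In 1 this gives $A=1=h_{d-1}(u)$ and $B=0$. In 2 we have $g(0)\ne0$ and $g(1)=1+h_d(u)$. Also, modulo $\sigma+u$,
\[
\partial g/\partial t\equiv d\,(h_{d-2}(u)t+uh_{d-3}(u))+h_{d-1}(u)\not\equiv0.
\]
In 3, symmetry gives $w_1(F)=w_1$. Write $w_2(F)=ew_2+e'w_1^2$. Wu's formula $\Sq^1w_2(F)=w_1(F)w_2(F)$ \cite{Wu} gives $e'w_1^3=0$, so $e'=0$.
\end{proof}

\subsection{The eigenvalues: proof of Theorem~\ref{t:eig}}\label{ss:eig}

We must show that $\sum m_j\le1$ in \eqref{eq:char}. Assume $p\le q$, and extend $R$ and the inner product complex-multilinearly. The real form $V_0=V^+\oplus iV^-$ of $V\otimes\CC$ is positive definite. For a plane $\pi\subset V_0$, let $F_j(\pi)\subset V\otimes\CC$ be the sum of the generalized eigenspaces of $R(\pi)$ for the eigenvalues $\pm\sqrt{-c_j}$. The $F_j$ are mutually orthogonal nondegenerate complex bundles over $\Gr(2,n)$, of ranks $2m_j$.

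The two generalized eigenspaces in $F_j$ are isotropic. So the operator $J$ equal to $i$ on the first and to $-i$ on the second is an isometry. It changes sign with the orientation of $\pi$, and hence defines an isometry $F_j\cong F_j\otimes L$.

Now equip $F_j$ with the real inner product $\mathrm{Re}\ip\cdot\cdot$, which has signature $(2m_j,2m_j)$. By uniqueness, its positive part $F_j^+$ is symmetric. Moreover, $\bigoplus F_j^+$ projects injectively to $V_0=\R^n$. Lemma~\ref{l:sym} proves the Theorem for $n\ne7,8$.

Let $n\in\{7,8\}$ and $\sum m_j\ge2$. The case $p=0$ is excluded by \cite{N,G2}, so $p\ge1$ and $q\ge5$. By Lemma~\ref{l:sym}, the $m_j$ are distinct, so the $c_j$ are real. Take $j$ with the largest $m_j$; then $m_j\ge n-5$. Since $\Delta$ takes both signs on $V$, some real $R(X,Y)$ has a real nonzero eigenvalue of multiplicity $m_j$. Its generalized eigenspace is isotropic, so $m_j\le p$. Therefore $q=5$ and $m_j=p\in\{2,3\}$.

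Over the Grassmannian $\Gr(2,5)$ of planes in $V^+$, consider the real bundle $F=F_j\cap V$, of rank $2p$.

If $c_j>0$, then $J$ is real, so both $F^+\subset\R^5$ and $F^-\subset\R^p$ are symmetric. Lemma~\ref{l:sym} gives $\rk F^+\le2$, which forces $p=2$ and $F^-\cong\R^2$. But $\R^2$ is not symmetric, as $w_1^2\ne0$.

If $c_j<0$, then $iJ$ is a real anti-isometry. Hence $F^-\cong\R^p$ and $F^+\cong\R^p\otimes L$. So $(t+1)^2$ divides $t^5+At+B$, which gives $A=1$. This contradicts \eqref{eq:g}. \qed

\subsection{Duality: proof of Theorem~\ref{t:rank}}\label{ss:dual}

In the next two lemmas, $n\ge5$ and $R$ satisfies \eqref{eq:one} with $c\ne0$. For a nondegenerate real or complex plane $\pi=\Span(X,Y)$, put
\[
E(\pi)=\Ker(R(X,Y)^2+c\Delta).
\]
This is a nondegenerate plane depending continuously on $\pi$. Write $R(X,Y)=S(X,Y)+N(X,Y)$, where $S$ vanishes on $E(\pi)^\perp$, while $N$ vanishes on $E(\pi)$ and is nilpotent.

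\begin{lemma}\label{l:dual}
$E(E(\pi))=\pi$.
\end{lemma}

\begin{proof}
For $k\ge n$ we have
\[
R(X,Y)^{2k+1}=(-c\Delta)^kS,\qquad \Tr R(X,Y)^{2k+2}=2(-c\Delta)^{k+1}.
\]
Differentiating the second identity with respect to $Y$ in a direction $Y'$, we get
\[
\ip S{R(X\wedge Y')}=c\,\ip{X\wedge Y}{X\wedge Y'}.
\]
As $R$ is self-adjoint, $R(S)-c\,X\wedge Y$ is orthogonal to $X\wedge V$, that is, it annihilates $X$. In the same way it annihilates $Y$. So $R(S)$ preserves $\pi$ and is invertible on it. Since $S$ is a decomposable bivector with plane $E(\pi)$, the claim follows.
\end{proof}

\begin{fact}[\cite{Nag}]\label{f:nagata}
If $D\supset\CC$ is a Noetherian unique factorization domain and $n\ge5$, then so is $D[x_1,\dots,x_n]/(\sum x_i^2)$.
\end{fact}

This form of Nagata's theorem follows from his criterion. Write the quadric as $x_1x_2+x_3^2+\dots+x_n^2$. Then $x_1$ is prime, and inverting it gives a localization of a polynomial ring over $D$.

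\begin{lemma}\label{l:square}
If $N(X,Y)^2=0$ on a nonempty open set, then $R=CR_\phi$, with $C$ real and $\phi$ a real self-adjoint operator such that $\phi^2=\pm\id$.
\end{lemma}

\begin{proof}
The identity $R(X,Y)^4+c\Delta R(X,Y)^2=0$ holds on an open set, hence for all complex $X,Y$. Multiplying $R$ by a complex number, we assume $c=1$.

Let $\mathbf R$ be the bigraded ring of polynomial functions of two complex null vectors $a,b$. It is a UFD, by Fact~\ref{f:nagata} applied twice. The element $s=\ip ab$ is not a product of linear forms, so it is prime. Since $\Delta(a,b)=-s^2$, the operator $Q=R(a,b)$ has simple eigenvalues $\pm s$.

Choose a bihomogeneous vector $v(a,b)\in\mathbf R^n$ with coprime entries such that $Qv=sv$, and let $(\alpha,\beta)$ be its bidegree. Then $v^*(a,b)=v(b,a)$ satisfies $Qv^*=-sv^*$, and both vectors are null. Writing $v\otimes v^*$ for the operator $\ip{v^*}\cdot v$, we have
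\[
Q^2(Q+s)=\frac{2s^3\,v\otimes v^*}{\ip v{v^*}},\qquad
Q^2=\frac{s^2\,(v\otimes v^*+v^*\otimes v)}{\ip v{v^*}}.
\]
The entries of $v\otimes v^*$ are coprime, so the first equation shows that $\ip v{v^*}$ divides $s^3$. After scaling, $\ip v{v^*}=s^{\alpha+\beta}$; in particular, $v\ne0$ wherever $s\ne0$. The symmetric product of $v$ and $v^*$ is nonzero over the domain $\mathbf R/(s)$, so the second equation gives $\alpha+\beta\le2$.

By Lemma~\ref{l:dual}, if $s\ne0$, then $v(v,v^*)$ is a nonzero null vector in $\Span(a,b)$. As $\mathbf R$ is a UFD, this vector is identically equal to $\lambda a$ or to $\lambda b$, for some $\lambda\in\mathbf R$. Since $\lambda$ has no zeros where $s\ne0$, it is a constant multiple of a power of $s$. But $v(v,v^*)$ has bidegree $(\alpha^2+\beta^2,2\alpha\beta)$. Hence $(\alpha-\beta)^2=1$, and so $\alpha+\beta=1$.

Replacing $R$ by $-R$ if necessary, we get $v=\phi a$ for a linear operator $\phi$. It is orthogonal, because $\ip{\phi a}{\phi b}=\ip ab$ on null vectors. Also $\phi^2=\lambda\,\id$, so $\lambda=\pm1$. Every nondegenerate complex plane is spanned by null vectors, so $S(X,Y)=\phi X\wedge\phi Y$. It follows that $N(X,Y)$ is bilinear and that $N(X,Y)\phi Z$ is alternating in $X,Y,Z$.

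Suppose $\phi^2=-\id$, so that $\phi$ is skew-adjoint. Let $\ip XX=1$ and $Y\perp X,\phi X$. Then $R(Y,X)\phi X=\phi Y$ and $R(\phi X,Y)X=\phi Y$. By the Bianchi identity, $R(X,\phi X)Y=-2\phi Y$. So $R(X,\phi X)$ is invertible on an invariant subspace of dimension $n-2\ge3$, contrary to \eqref{eq:one}.

Thus $\phi^2=\id$ and $\phi$ is self-adjoint, so $N=R-R_\phi$ satisfies the Bianchi identity. For eigenvectors $X_i$ of $\phi$ with eigenvalues $\varepsilon_i=\pm1$, this identity reads
\[
(\varepsilon_1+\varepsilon_2+\varepsilon_3)\,N(X_1,X_2)\phi X_3=0.
\]
Hence $N=0$, and the original tensor is $CR_\phi$ with $C\in\CC$. The plane $\phi\pi=E(\pi)$ is real for every nondegenerate real $\pi$. So $\phi^{-1}\bar\phi$ is a scalar, necessarily $\pm1$. Replacing $\phi$ by $i\phi$ if needed, we make $\phi$ real, and then $C$ is real too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
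1. Theorem~\ref{t:eig} applies. Since $\min(p,q)\le2$, there is a nondegenerate plane $\pi_0$ with $\pi_0^\perp$ definite. By Lemma~\ref{l:dual}, the space $E(\pi)^\perp$ is definite for all $\pi$ close to $E(\pi_0)$. A nilpotent skew-adjoint operator on a definite space is zero, so Lemma~\ref{l:square} applies. As $p\ne q$, we have $\phi^2=\id$.

2. Let $\phi$ be $-\id$ on a plane $V_1$ of signature $(1,1)$ and $\id$ on $V_1^\perp$. Choose $e_1,e_2\in V_1^\perp$ spanning an isotropic plane, and a nonzero null vector $e_3\in V_1$. Put $\omega=e_1\wedge e_2$, $\omega'=e_1\wedge e_3$, and define
\[
R(X,Y)=\zeta+\eta,\qquad \zeta=\phi X\wedge\phi Y,\qquad
\eta=\ip{\omega'}{X\wedge Y}\,\omega+\ip{\omega}{X\wedge Y}\,\omega'.
\]
This is an algebraic curvature tensor: $R-R_\phi$ is a linear combination of the tensor squares of the decomposable bivectors $\omega\pm\omega'$.

We have $\eta=e_1\wedge e$ with $e\in\Span(e_2,e_3)$, so $\ip\eta\eta=0$. Since $\Lambda^2\phi$ fixes $\omega$ and changes the sign of $\omega'$, we also have $\ip\zeta\eta=0$. The Gram matrix of $\phi X,\phi Y,e_1,e$ has a zero diagonal $2\times2$ block, so its determinant is $\ip{\zeta\wedge\eta}{\zeta\wedge\eta}=\ip\zeta\eta^2=0$. Therefore
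\[
\det(t-R(X,Y))=t^n+\ip{\zeta+\eta}{\zeta+\eta}\,t^{n-2}+\ip{\zeta\wedge\eta}{\zeta\wedge\eta}\,t^{n-4}=t^{n-2}(t^2+\Delta).
\]
For generic $X,Y$, the vectors $\phi X,\phi Y,e_1,e$ are independent, and $\rk R(X,Y)=4$.
\end{proof}

\subsection{Constant Jordan form: proof of Theorem~\ref{t:jordan}}\label{ss:jordan}

Let $R$ be spacelike Jordan IP, with $q\ge5$. By scaling down the $V^-$-components, the space of spacelike planes deformation retracts onto the Grassmannian $\Gr(2,q)$ of planes in $V^+$. We apply Section~\ref{ss:bundles} with $d=q$.

If $R$ is nilpotent, put $E=0$ and $N=R$. Otherwise Theorem~\ref{t:eig} applies, we define $E$ and $N$ as above, and by Theorem~\ref{t:rank} we may assume $p\ge3$. By Lemma~\ref{l:dual}, the map $\pi\mapsto E(\pi)$ is a homeomorphism from the space of spacelike planes onto a component of the space of nondegenerate planes. It is not the component of planes of signature $(1,1)$: that component retracts onto $\R P^{p-1}\times\R P^{q-1}$, which has a different fundamental group. So the bundle $E$ is definite, and $w_2(E)\ne0$, as this holds for the tautological bundle over either definite component. The operator $R(\pi)$ gives $E\cong E\otimes L$, so $\chi_E=\sigma+u$ by Lemma~\ref{l:small}(3).

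We now decompose $E^\perp$ according to the Jordan chains $x,Nx,\dots,N^{k-1}x$ of $N$. As the Jordan form is constant, the spaces
\[
G_k=(\Ker N\cap\Range N^{k-1})/(\Ker N\cap\Range N^k)
\]
form bundles, and $\rk G_k$ is the number of chains of length $k$. The form $(N^{k-1}x,N^{k-1}y)\mapsto\ip{N^{k-1}x}y$ on $G_k$ is nondegenerate. Since $N$ changes sign with the orientation of $\pi$, this form takes values in $L^{k-1}$. So $G_k$ is symmetric for even $k$.

The isotropic bundle $I=\sum_j(\Ker N^j\cap\Range N^j)$ is spanned by the last $\lfloor k/2\rfloor$ vectors of each chain. The quotient $I^\perp/I$, taken inside $E^\perp$, is spanned by the middle vectors of the odd chains. The filtrations by kernels and ranges of the powers of $N$ give
\[
I\cong\bigoplus_k\ \bigoplus_{0\le i<\lfloor k/2\rfloor}G_k\otimes L^i,\qquad
I^\perp/I\cong\bigoplus_{j\ge0}G_{2j+1}\otimes L^j,
\]
and the second sum is orthogonal. Split $G_{2j+1}=G_{2j+1}^+\oplus G_{2j+1}^-$ according to the sign of the inner product on the middle vectors. Then
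\begin{equation}\label{eq:split}
\R^q\cong E^+\oplus I\oplus\bigoplus_jG_{2j+1}^+\otimes L^j,\qquad
\R^p\cong E^-\oplus I\oplus\bigoplus_jG_{2j+1}^-\otimes L^j.
\end{equation}
Put $Z=G_1^+$ and $z=\rk Z$. The bundle $\Ker R(\pi)$ is the orthogonal sum of a positive definite copy of $Z$ and a negative semidefinite bundle.

\begin{lemma}\label{l:kernel}
For spacelike planes, $\pi'\subset\Ker R(\pi)$ if and only if $\pi\subset\Ker R(\pi')$. Consequently, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $z=q$;
\item[\rm(b)] $z=q-2$ and $w(Z)=w(T)^{-1}$;
\item[\rm(c)] $\chi_Z$ is one of $1,\ t,\ t+1,\ \sigma+u,\ (\sigma+u)(t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,Y$ span $\pi$, and let $X',Y'\in\Ker R(\pi)$. The rank of $R(X,Y)$ is locally constant, so each derivative $R(X,Y_1)$ maps the kernel of $R(X,Y)$ into its range. Hence $\ip{R(X,Y_1)X'}{Y'}=0$ for all $Y_1$, that is, $R(X',Y')X=0$. Likewise $R(X',Y')Y=0$, which proves the first assertion.

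Assume $2\le z\le q-1$. The space $\mathcal P$ of pairs of spacelike planes $(\pi,\pi')$ with $\pi'\subset\Ker R(\pi)$ deformation retracts onto the bundle of two-planes in $Z$ over $\Gr(2,q)$. By the standard presentation of the cohomology of a Grassmann bundle, the classes of the two tautological bundles give
\[
H^*(\mathcal P;\Z_2)=(\Lambda\otimes\Lambda)/(h_{q-1}\otimes1,\ h_q\otimes1,\ \rho_{z-1},\ \rho_z),\qquad
\rho_j=\sum\nolimits_iw_i(Z)\otimes h_{j-i}.
\]
By the first assertion, the ideal of relations is invariant under the interchange $*$ of the two factors.

The only nonzero relation of degree $z-1$ is $\rho_{z-1}$, so $\rho_{z-1}^*=\rho_{z-1}$. This means that
\[
w_i(Z)=e_ih_i\quad(0\le i\le z-1),\qquad e_i=e_{z-1-i}\in\Z_2,\qquad e_0=1.
\]
If $z=q-1$, then $Z$ is complementary to a line bundle. As $w_{z-1}(Z)\ne0$, we get $w(Z)=(1+w_1)^{-1}$. Then $w_1^2=e_2h_2$, which is false. So $z\le q-2$.

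The relations of degree $z$ are now spanned by $\rho_z$ and multiples of $\rho_{z-1}$. Since $\rho_z+\rho_z^*$ is fixed by $*$, we obtain
\[
\rho_z+\rho_z^*=e\,(w_1\otimes1+1\otimes w_1)\rho_{z-1},\qquad e\in\Z_2.
\]
Compare the terms of bidegree $(i,z-i)$, setting $w_2=0$ in the second factor. This gives $w_z(Z)=h_z+ew_1h_{z-1}$ and
\[
(e_i+e_{i-1})h_i=e\,(e_{i-1}w_1h_{i-1}+e_ih_i),\qquad 1\le i\le z-1.
\]
If $e=0$, then $w(Z)=1+h_1+\dots+h_z$, and we put $F=Z\oplus T$. If $e=1$, then $e_1=\dots=e_{z-2}=0$, and we put $F=Z$. In both cases
\[
w(F)=1+h_j+w_2h_{j-1},\qquad j=\rk F-1\le q-1.
\]
Suppose $3\le j\le q-2$. Apply Wu's formula for $\Sq^2w_j$ to $F$ and to $T^\perp$, both of which have $j$-th class $h_j$. Since $w_1(F)=w_2(F)=w_{j+2}(F)=0$, we get
\[
0=\Sq^2h_j=h_2h_j+j\,h_1h_{j+1}+\tbinom{j-1}2h_{j+2}.
\]
This is impossible: by Fact~\ref{f:borel}, the right-hand side contains the basis element $s_{j2}$ with coefficient $1$. So either $j=q-1$, which gives (b), or $j\in\{1,2\}$, which gives $e=1$ and the last two polynomials in (c).
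\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jordan}]
1. Put $G=G_3^-$, and write the first decomposition in \eqref{eq:split} as $\R^q\cong Z\oplus G\oplus H$. The contributions to $H$ from $E^+$ and from the even chains are symmetric. Each of $G_3^+$ and $G_k^\pm$, with $k\ge5$ odd, contributes at least two summands, alternately of the form $F$ and $F\otimes L$. If $F\ne0$, then $F$ is a line bundle by Lemma~\ref{l:sym}, so $\chi_{F\oplus(F\otimes L)}=\sigma$. By Lemma~\ref{l:small}(1), there is then no third summand. Thus $H$ is symmetric, $\rk H\le2$, and $\chi_H\in\{1,\sigma,\sigma+u\}$.

It suffices to prove that $G=0$ and $\chi_H\ne\sigma$. Indeed, there are then no chains of length greater than $2$. If $R$ is nilpotent, we get $\rk R(\pi)=\rk G_2\le2$, and otherwise Lemma~\ref{l:square} applies.

By \eqref{eq:split}, we have $\R^p\cong G\oplus(G\otimes L)\oplus W$ for some bundle $W$. Put $D=Z\oplus H$ and $r=\rk D$. As $p<2q$,
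\begin{equation}\label{eq:W}
\rk W<2r,\qquad W\ \text{is stably equal to}\ D+D\otimes L-qL.
\end{equation}
We go through the cases of Lemma~\ref{l:kernel}.

In case (a), $G=H=0$.

In case (b), $\chi_G\chi_H=\sigma+u$ is irreducible. So either $G=0$ and $\chi_H=\sigma+u$, as required, or $\chi_G=\sigma+u$. In the latter case $w(W)=w(T)^{-2}$, and $w_{2q-4}(W)=h_{q-2}^2\ne0$. This contradicts $\rk W=p-4<2q-4$.

It remains to exclude case (c). By Lemma~\ref{l:small}, $\chi_D=\chi_Z\chi_H$ is one of
\[
1,\qquad t,\qquad t+1,\qquad \sigma,\qquad \sigma+u,\qquad (\sigma+u)(t+1).
\]
The first is impossible, since $r>0$ by \eqref{eq:W}.

If $\chi_D=\sigma+u$, then $w(W)=w(T)^2(1+w_1)^{-q}$. So $w_4(W)$ is $w_2^2$ or $w_2^2+w_1^4$. Both are nonzero for $q\ge5$, whereas $\rk W<4$.

If $\chi_D=(\sigma+u)(t+1)$, then $q+1$ is a power of $2$, so $q\ge15$. In degrees at most $q$ we have $w(W)=w(T)^2(1+w_1)^{1-q}=w(T)^2(1+w_1)^2$. So $w_6(W)=w_1^2w_2^2\ne0$, whereas $\rk W<6$.

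In the remaining cases $r\in\{1,2\}$, and $q$ is a power of $2$. For $\chi_D=\sigma$, this is Lemma~\ref{l:small}(1). For $r=1$, the class $w(W)=(1+w_1)^{1-q}$ is $1$ or $1+w_1$. So either $w_1^{q-1}=0$, that is, $h_{q-1}(u)=1$, or $\binom qi$ is even for $1\le i\le q-2$; both conditions force $q$ to be a power of $2$. Thus $q\ge16$. Over $P$, we have $D+D\otimes L=2r+r\xi$, so the reduced class of $W$ is $(r-q)\xi$. Fact~\ref{f:adams}, with $i=2r$, shows that $\nu$ divides $2^{2r-1}\binom{q+r-1}{2r}$. The largest power of $2$ dividing this number is $q$ for $r=1$ and $2q$ for $r=2$. This contradicts $\nu>2q$.

2. By Lemma~\ref{l:square}, we need only show that $N^2=0$. Otherwise there is $k\ge3$ for which $F=G_k$ ($k$ even) or one of $F=G_k^\pm$ ($k$ odd) is nonzero. As $E$ is definite and $p\le q$, \eqref{eq:split} shows that each of $E\oplus F$ and $F\oplus(F\otimes L)$ embeds in $\R^q$. By the first embedding and Lemma~\ref{l:small}(2), $\chi_F$ divides
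\[
(t+1)(\sigma^2+\sigma u+u^2+1)\quad(q=7),\qquad\qquad (\sigma+u)^3+(\sigma+u)+1\quad(q=8).
\]
These factors are irreducible in $\Z_2[u,t]$, since the quadratic and the cubic in $u$ have no roots in $\Z_2[t]$. Their degrees in $t$ are $1,4$ and $6$. The second embedding gives $\rk F\le q/2$, so $q=7$ and $\chi_F=t+1$. Then $\chi_{F\oplus(F\otimes L)}=\sigma$, which contradicts Lemma~\ref{l:small}(1).
\end{proof}

\section{IP manifolds}\label{s:manifolds}

For spacelike Jordan IP manifolds of rank $2$ with $q\ge5$, the passage from the curvature tensor to the metric is due to Gilkey and Zhang \cite{GZ2}. We include a short argument which also covers the signatures $(1,4)$, $(2,3)$ and $(2,4)$. Its first step is the classical derivation of the Codazzi equation from the Gauss equation.

\begin{proof}[Proof of the Corollary]
By the proofs of Theorems~\ref{t:rank} and~\ref{t:jordan}, at each point $R=\pm R_\psi$, where $\psi^2=h^2\,\id$ and $h\ne0$ is real or imaginary. The homomorphism $\psi\mapsto\Lambda^2\psi$ on $GL(n,\R)$ is a finite covering of its closed image, so locally $\psi$ and $h$ can be chosen smooth. Put
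\[
\Theta(X,Y)=\psi^{-1}\big((\nabla_X\psi)Y-(\nabla_Y\psi)X\big).
\]
The second Bianchi identity says that the cyclic sum of $\Theta(X,Y)\wedge Z$ vanishes. Multiplying by $X\wedge Y$, we find $\Theta(X,Y)\in\Span(X,Y)$. So $\Theta(X,Y)=\theta(X)Y-\theta(Y)X$ for a $1$-form $\theta$, and substituting back gives $\theta=0$.

Let $\mathcal D_\pm$ be the eigendistributions of $\psi$ for $\pm h$, complexified if $h$ is imaginary. If one of them is zero, the curvature is constant by Schur's theorem. Otherwise, $\Theta=0$ implies that $h$ is constant along each $\mathcal D_\pm$ of dimension at least $2$. It also gives, for sections $X$ of $\mathcal D_+$ and $Z$ of $\mathcal D_-$,
\begin{equation}\label{eq:codazzi}
(\nabla_XZ)_+=-\frac{Z(h)}{2h}X,\qquad (\nabla_ZX)_-=-\frac{X(h)}{2h}Z.
\end{equation}
If both dimensions are at least $2$, then $h$ is constant and both distributions are parallel. This is impossible, since $R(X,Z)=\mp h^2X\wedge Z$ does not preserve them.

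So $h$ is real, and we may assume that $\mathcal D_-$ is spanned by a field $Z$ with $\ip ZZ=\varepsilon=\pm1$. By \eqref{eq:codazzi}, $Z$ is geodesic and $\nabla_XZ=-\frac{Z(h)}{2h}X$ for $X\perp Z$. Hence locally $Z=\partial_t$, $h=h(t)$, and the metric is $\varepsilon\,dt^2+f(t)^2ds_0^2$, with $f=|h|^{-1/2}$.

The sectional curvature is some $C(t)$ on planes in $\mathcal D_+$, and is $-C(t)$ on planes containing $Z$. If $K$ denotes a sectional curvature of $ds_0^2$, the warped product formulas give
\[
C=(K-\varepsilon f'^2)/f^2=\varepsilon f''/f,\qquad\text{so}\qquad K=\tfrac12\varepsilon(f^2)''.
\]
Here $K$ does not depend on $t$, while $(f^2)''$ depends only on $t$. So $K$ is constant and $f^2=\varepsilon Kt^2+at+b$.
\end{proof}

\end{document}
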